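# A short proof of the one weight inequality for Bergman projections induced by radial doubling weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martín-Reyes, Ortega, Peláez and Rättyä extended the Forelli–Rudin projection theorem to all radial weights with a doubling tail integral. We give a short proof of their theorem, including its statement about the maximal projection. The Taylor coefficients of a dilated radial Bergman kernel first increase and then decrease. By M. Riesz's theorem, the integral means of the projection are therefore dominated by a one-dimensional Calderón operator. The argument applies to an arbitrary radial second weight, and so it also answers the question those authors left open.

## 1. Introduction

A *radial weight* is a nonnegative function $\omega\in L^1([0,1))$ with $\widehat\omega(r)=\int_r^1\omega(s)\,ds>0$ for all $r<1$. It is extended to the unit disc $\mathbb D$ by $\omega(z)=\omega(|z|)$. We write $L^p_\omega=L^p(\mathbb D,\omega\,dA)$, where $dA$ is normalized area measure. Throughout, $1<p<\infty$ and $p'=p/(p-1)$.

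We use the usual classes of weights:

- $\omega\in\widehat{\mathcal D}$ if $\widehat\omega(r)\le C\,\widehat\omega(\frac{1+r}2)$ for some $C$ and all $0\le r<1$;
- $\omega\in\check{\mathcal D}$ if $\widehat\omega(r)\ge c\,\widehat\omega(1-\frac{1-r}L)$ for some $c,L>1$ and all $0\le r<1$;
- $\mathcal D=\widehat{\mathcal D}\cap\check{\mathcal D}$.

Put
$$
d\mu(r)=2r\,\omega(r)\,dr,\qquad m_x=\int_0^1r^{2x}\,d\mu(r)\quad(x\ge0),\qquad K(z)=\sum_{n\ge0}\frac{z^n}{m_n}.
$$
The Bergman projection and the maximal Bergman projection are
$$
P_\omega f(z)=\int_{\mathbb D}f(\zeta)K(z\bar\zeta)\,\omega(\zeta)\,dA(\zeta),\qquad
P^+_\omega f(z)=\int_{\mathbb D}f(\zeta)|K(z\bar\zeta)|\,\omega(\zeta)\,dA(\zeta).
$$
Given a second radial weight $\nu$, let $\sigma=\omega\,(\omega/\nu)^{p'-1}$, with the conventions $0/0=0$ and $a/0=\infty$ for $a>0$. Define
$$
W(r)=\int_r^1 2s\,\omega(s)\,ds,\qquad V(r)=\int_r^1 2s\,\nu(s)\,ds,\qquad S(r)=\int_r^1 2s\,\sigma(s)\,ds,
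$$
$$
A_p(\omega,\nu)=\sup_{0\le r<1}\frac{V(r)^{1/p}S(r)^{1/p'}}{W(r)}.
$$

**Theorem.** *Let $1<p<\infty$, let $\omega\in\widehat{\mathcal D}$, and let $\nu$ be any radial weight.*

*(a) $P_\omega$ is bounded on $L^p_\nu$ if and only if $A_p(\omega,\nu)<\infty$.*

*(b) $P^+_\omega$ is bounded on $L^p_\nu$ if and only if $A_p(\omega,\nu)<\infty$ and $\omega\in\mathcal D$.*

The main theorem of Martín-Reyes, Ortega, Peláez and Rättyä [7, Theorem 2] is the case
$$
\nu=\omega\,(W/2)^\alpha,\qquad -1<\alpha<\infty.
$$
For these weights, direct integration shows that $A_p(\omega,\nu)<\infty$ exactly when $\alpha<p-1$.

### Previous results

For the standard weights $(1-r^2)^\gamma$, the theorem goes back to Forelli and Rudin [5]. Békollé and Bonami [1] treated standard $\omega$ and arbitrary $\nu$.

For $\omega\in\widehat{\mathcal D}$, Peláez and Rättyä proved that $P_\omega$ is bounded on $L^p_\omega$ [11, Theorem 7]. They also proved that $P_\omega^+$ is bounded on $L^p_\nu$ if and only if $A_p(\omega,\nu)<\infty$ and $\omega,\nu\in\mathcal D$ [11, Theorem 13]. This is essentially statement (b). The case $\nu\in\mathcal D$ was developed further in [9].

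The paper [7] proves necessity in (a) for all radial $\nu$, and sufficiency for the power weights above. Its Question 1 asks whether sufficiency holds for all radial $\nu$.

Two recent papers use pointwise kernel estimates. Li and Wang [6] reprove the case $\nu=\omega$ of (a) by non-homogeneous Calderón–Zygmund theory. They also show that $\omega\in\widehat{\mathcal D}$ is necessary in that case when $p\ne2$. Duan, Hong, Wang and Wang [2] allow non-radial $\nu$, but assume $\omega\in\mathcal D$. Neither result covers $\omega\in\widehat{\mathcal D}\setminus\mathcal D$ with $\alpha\neq0$. I know of no proof of the full theorem of [7] other than the original, and of no earlier answer to its Question 1.

### What is new

The sufficiency proof in [7] has four stages:

1. a reformulation as a duality between two Bergman spaces;
2. a decomposition theorem for their norms into weight-dependent blocks of Taylor coefficients;
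3. Pavlović's description of the coefficient multipliers of the resulting spaces;
4. a blockwise estimate for the moment multiplier.

For $P_\omega^+$, that proof invokes [11, Theorem 13], which rests on the kernel estimates of [10].

Here Lemma 1 and Minkowski's inequality replace all four stages (Section 2). Sufficiency for general $\nu$, which is the new part of the statement, takes one more short lemma (Section 3). Necessity and part (b) are proved from the definitions (Sections 4 and 5).

Apart from basic inequalities and Parseval's identity, we use only the following unweighted theorem. It is also used in [7], in the form $(H^{p'})^*\simeq H^p$.

**M. Riesz's theorem** [12]. *For $1<p<\infty$, the projection $\sum_{k\in\mathbb Z}\widehat g(k)e^{ik\theta}\mapsto\sum_{k\ge0}\widehat g(k)e^{ik\theta}$ has finite norm $R_p$ on $L^p(\mathbb T)$.*

The new step is to apply this theorem to the whole kernel at once, using the unimodality of its coefficients. The supporting arguments adapt known ideas, which are credited where they occur.

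### Conventions

Norms $\|\cdot\|_p$ and convolutions on $\mathbb T$ refer to $d\theta/2\pi$. We write $f_r(\theta)=f(re^{i\theta})$ and $r\wedge s=\min(r,s)$. For a function $\varphi$ on $[0,1)$, put
$$
\|\varphi\|_\nu=\Big(\int_0^1|\varphi(r)|^p\,2r\,\nu(r)\,dr\Big)^{1/p}.
$$
Thus $\|f\|_{L^p_\nu}=\|F\|_\nu$, where $F(r)=\|f_r\|_p$. Constants implicit in $\lesssim$ and $\asymp$ depend only on $\omega$.

Let $\omega\in\widehat{\mathcal D}$ with constant $C$, and put $D=2C\ge2$. Since $r\le\sqrt r\le\frac{1+r}2$,
$$
W(r)\le2\widehat\omega(r)\le D\,\widehat\omega\big(\tfrac{1+r}2\big)\le D\,W\big(\tfrac{1+r}2\big)\le D\,W(\sqrt r)\le D\,W(r).
$$
Hence $W\asymp\widehat\omega$, and
$$
W(r)\le D\,W(\sqrt r),\qquad 0\le r<1. \tag{1}
$$

## 2. The main estimate

The moments of any radial weight satisfy
$$
m_n\ge\rho^{2n}W(\rho)\qquad(0\le\rho<1) \tag{2}
$$
and
$$
\frac{m_0}{m_1}\ge\frac{m_1}{m_2}\ge\frac{m_2}{m_3}\ge\cdots. \tag{3}
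$$
For (2), restrict the integral to $[\rho,1)$. Statement (3) is the Cauchy–Schwarz inequality $m_{n+1}^2\le m_nm_{n+2}$.

By (2), $K$ is analytic in $\mathbb D$. So $P_\omega f$ and $P_\omega^+f$ are defined everywhere in $\mathbb D$ when $f\in L^1_\omega$. If $A_p(\omega,\nu)<\infty$, then $S(0)<\infty$ and $\omega=\nu^{1/p}\sigma^{1/p'}$ almost everywhere. In that case Hölder's inequality gives $L^p_\nu\subset L^1_\omega$.

**Lemma 1.** *For every radial weight $\omega$, every $0\le t<1$ and every $g\in L^p(\mathbb T)$,*
$$
\|K_t*g\|_p\le\frac{2R_p}{W(\sqrt t)}\,\|g\|_p .
$$

*Proof.* The Fourier coefficients of $K_t$ are $a_n=t^n/m_n$ for $n\ge0$, and $a_n=0$ for $n<0$. By (2), $a_n\le1/W(\sqrt t)$.

For $n\ge0$ we have $a_{n+1}=(t\,m_n/m_{n+1})\,a_n$, and the factor in parentheses is nonincreasing by (3). So $(a_n)$ is first nondecreasing and then nonincreasing. Therefore
$$
\sum_{n\ge0}|a_n-a_{n-1}|\le2\sup_na_n\le\frac2{W(\sqrt t)}.
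$$

Let $\Pi_n$ be the projection onto the frequencies $k\ge n$. Since $\Pi_ng=e^{in\theta}\,\Pi_0(e^{-in\theta}g)$, its norm on $L^p(\mathbb T)$ is $R_p$. We have
$$
K_t*g=\sum_{n\ge0}(a_n-a_{n-1})\,\Pi_ng,
$$
because the series converges absolutely in $L^p(\mathbb T)$ and both sides have the same Fourier coefficients. The lemma follows by the triangle inequality. ∎

The last step is Stechkin's classical argument for multipliers of bounded variation; see [4].

Now let $\omega\in\widehat{\mathcal D}$ and $f\in L^1_\omega$. In polar coordinates,
$$
(P_\omega f)_r=\int_0^1K_{rs}*f_s\,d\mu(s).
$$
By (1), $D\,W(\sqrt{rs})\ge W(rs)\ge W(r\wedge s)$. With $F(s)=\|f_s\|_p$, Minkowski's inequality and Lemma 1 give
$$
\|(P_\omega f)_r\|_p\le2DR_p\;TF(r),\qquad\text{where}\quad
T\varphi(r)=\int_0^1\frac{\varphi(s)}{W(r\wedge s)}\,d\mu(s). \tag{4}
$$
To prove sufficiency in (a), it remains to bound the Calderón operator $T$ in the norm $\|\cdot\|_\nu$.

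**Sufficiency for the weights of [7].** Let $\nu=\omega(W/2)^\alpha$ with $-1<\alpha<p-1$. The map $x=W(r)$ carries $\mu$ to Lebesgue measure on $(0,W(0)]$. It is injective outside its intervals of constancy, whose union is $\mu$-null. We may therefore write $\varphi=\psi\circ W$ $\mu$-almost everywhere, with $\psi=0$ beyond $W(0)$.

Then $\|\varphi\|_\nu$ is a fixed multiple of the norm of $\psi$ in $L^p((0,\infty),x^\alpha dx)$, and
$$
T\varphi(r)=\int_0^\infty\frac{\psi(y)\,dy}{\max(x,y)}=\int_0^\infty\frac{\psi(xu)\,du}{\max(1,u)}.
$$
By Minkowski's inequality and (4),
$$
\|P_\omega\|_{L^p_\nu\to L^p_\nu}\le2DR_p\int_0^\infty\frac{u^{-(1+\alpha)/p}}{\max(1,u)}\,du
=\frac{2DR_p\,p^2}{(1+\alpha)(p-1-\alpha)}.
$$
This proves the boundedness of $P_\omega$ asserted in [7], with an explicit constant. A reader interested only in that theorem may skip Section 3.

## 3. Sufficiency for all radial weights

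The next lemma and (4) prove sufficiency in (a) in general. The lemma is known: see Duoandikoetxea, Martín-Reyes and Ombrosi [3] for the half-line, and [7, Theorem 4] for the present setting. We give a direct proof.

**Lemma 2.** *If $A=A_p(\omega,\nu)<\infty$, then $T$ is bounded in the norm $\|\cdot\|_\nu$.*

*Proof.* Choose $0=r_0<r_1<\cdots$ with $W(r_k)=2^{-k}W(0)$. The intervals $I_k=[r_k,r_{k+1})$ partition $[0,1)$. Let $W_k,V_k,S_k$ be the values of $W,V,S$ at $r_k$. All of them are positive and finite. By the definition of $A$ and Hölder's inequality on $I_k$,
$$
\frac{V_k^{1/p}S_k^{1/p'}}{2A}\le\frac{W_k}2=\mu(I_k)\le(V_k-V_{k+1})^{1/p}(S_k-S_{k+1})^{1/p'}.
$$
Hence $V_k-V_{k+1}\ge(2A)^{-p}V_k$ and $S_k-S_{k+1}\ge(2A)^{-p'}S_k$. So there is $\lambda\in(0,1)$ such that
$$
V_{k+1}^{1/p}\le\lambda V_k^{1/p},\qquad S_{k+1}^{1/p'}\le\lambda S_k^{1/p'}\qquad(k\ge0).
$$
It follows that
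$$
V_j^{1/p}S_k^{1/p'}\le A\,\lambda^{|j-k|}\,W_{j\wedge k}\qquad(j,k\ge0).
$$

If $r\in I_j$ and $s\in I_k$, then $W(r\wedge s)\ge W_{j\wedge k}/2$. Hölder's inequality on each $I_k$ now gives
$$
\|\mathbf 1_{I_j}T\varphi\|_\nu
\le\sum_{k\ge0}\frac{2V_j^{1/p}S_k^{1/p'}}{W_{j\wedge k}}\,\|\mathbf 1_{I_k}\varphi\|_\nu
\le2A\sum_{k\ge0}\lambda^{|j-k|}\,\|\mathbf 1_{I_k}\varphi\|_\nu .
$$
Take $\ell^p$ norms in $j$. Young's inequality yields $\|T\varphi\|_\nu\le2A\frac{1+\lambda}{1-\lambda}\|\varphi\|_\nu$. ∎

## 4. Necessity in (a)

We need two standard consequences of (1); compare [11] and [6, Section 2]. For $x\ge0$ and $0\le t<1$,
$$
m_x\le D\,m_{2x}, \tag{5}
$$
$$
m_x\le2D\,W(t)\qquad\text{whenever } t^{2x}\le\frac1{2D}. \tag{6}
$$
Inequality (5) is trivial for $x=0$. For $x>0$, apply (1) in the distribution formula $m_x=\int_0^1W(u^{1/(2x)})\,du$. For (6), split the integral defining $m_{2x}$ at $t$:
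$$
m_x\le D\,m_{2x}\le D\,t^{2x}m_x+D\,W(t)\le\tfrac12m_x+D\,W(t).
$$

Suppose that $P_\omega$ is bounded on $L^p_\nu$, with norm $B$. As in [9], we test on a single angular frequency. Fix $0\le t<1$, and let $n\ge0$ be the largest integer with $t^{2n}>1/(2D)$, where $0^0=1$. By (3) and (6),
$$
\frac{m_n}{t^{2n}}\le2D\,\frac{m_0}{m_1}\,m_{n+1}\le4D^2\,\frac{m_0}{m_1}\,W(t). \tag{7}
$$

For $N\ge1$, put
$$
\varphi=\mathbf 1_{[t,1)}\min\{N,(\omega/\nu)^{p'-1}\},\qquad J=\int_0^1\varphi\,d\mu\in(0,\infty),\qquad f(se^{i\theta})=\varphi(s)e^{in\theta}.
$$
Since $\varphi^p\nu\le\varphi\,\omega$, we have $\|f\|_{L^p_\nu}\le J^{1/p}$. Also
$$
P_\omega f(z)=\frac{z^n}{m_n}\int_t^1s^n\varphi(s)\,d\mu(s),
$$
so $|P_\omega f(z)|\ge t^{2n}J/m_n$ for $|z|\ge t$. Consequently
$$
V(t)^{1/p}J^{1/p'}\le B\,\frac{m_n}{t^{2n}}.
$$
As $N\to\infty$, $J$ increases to $S(t)$. By (7), $A_p(\omega,\nu)\le4D^2B\,m_0/m_1$. This completes the proof of (a). ∎

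## 5. The maximal projection

### Sufficiency in (b)

Assume that $\omega\in\mathcal D$ and $A_p(\omega,\nu)<\infty$. It is enough to prove
$$
\|K_t\|_1\lesssim\frac1{W(t)},\qquad0\le t<1. \tag{8}
$$
Indeed, $(P^+_\omega f)_r=\int_0^1|K_{rs}|*f_s\,d\mu(s)$ and $W(rs)\ge W(r\wedge s)$. So (8) and Young's inequality give $\|(P_\omega^+f)_r\|_p\lesssim TF(r)$, and we have already shown that $T$ is bounded.

Estimate (8) follows from [10, Theorem 1]. We prove it directly. Write $(1-z)K'(z)=\sum_{n\ge0}b_nz^n$, where
$$
b_n=\frac{n+1}{m_{n+1}}-\frac n{m_n}=\frac1{m_{n+1}}\Big(1+\frac{n(m_n-m_{n+1})}{m_n}\Big).
$$
Since $nr^n(1-r^2)\le2$ on $[0,1]$, (5) gives
$$
0\le n(m_n-m_{n+1})\le2m_{n/2}\le2D\,m_n.
$$
Together with (3), this shows that $0<b_n\lesssim1/m_n$. Now use (2) with $\rho=t^{1/4}$, and then (1) twice, to get
$$
b_nt^n\lesssim\frac{t^{n/2}}{W(t^{1/4})}\lesssim\frac{t^{n/2}}{W(t)}.
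$$
Apply the Cauchy–Schwarz inequality and Parseval's identity to the product $K'(z)=\frac1{1-z}\cdot(1-z)K'(z)$. This gives
$$
\|(K')_t\|_1\le\Big(\sum_{n\ge0}t^{2n}\Big)^{1/2}\Big(\sum_{n\ge0}b_n^2t^{2n}\Big)^{1/2}\lesssim\frac1{(1-t)W(t)}.
$$

Put $\beta=\log c/\log L>0$, with $c,L$ from the definition of $\check{\mathcal D}$. Iterating that definition and using $W\asymp\widehat\omega$, we obtain
$$
W(t)\lesssim\Big(\frac{1-t}{1-s}\Big)^\beta W(s),\qquad0\le s\le t<1.
$$
Finally, integrate $K'$ along radii. Since $K(0)=1/W(0)$,
$$
\|K_t\|_1\le\frac1{W(0)}+\int_0^t\|(K')_s\|_1\,ds
\lesssim\frac1{W(t)}\Big(1+\int_0^t\frac{(1-t)^\beta}{(1-s)^{1+\beta}}\,ds\Big)\le\frac{1+1/\beta}{W(t)}.
$$
This proves (8).

### Necessity in (b)

Suppose that $P^+_\omega$ is bounded on $L^p_\nu$, with norm $B$. Since $|P_\omega f|\le P_\omega^+|f|$, part (a) gives $A_p(\omega,\nu)<\infty$. It remains to show that $\omega\in\check{\mathcal D}$.

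As in [11], we combine testing with Hardy's coefficient inequality. Here that inequality is immediate from $\int_0^{2\pi}(\pi-\theta)\sin n\theta\,d\theta=2\pi/n$:
$$
\sum_{n\ge1}\frac{\rho^n}{n\,m_n}=\frac1{2\pi}\int_0^{2\pi}(\pi-\theta)\operatorname{Im}K(\rho e^{i\theta})\,d\theta\le\pi\|K_\rho\|_1,\qquad 0\le\rho<1.
$$
Let $f$ be the indicator function of the annulus $t\le|z|<1$. On that annulus,
$$
P_\omega^+f(z)=\int_t^1\|K_{|z|s}\|_1\,d\mu(s)\ge\frac{W(t)}\pi\sum_{n\ge1}\frac{t^{2n}}{n\,m_n}.
$$
Since $0<\|f\|_{L^p_\nu}<\infty$, it follows that
$$
W(t)\sum_{n\ge1}\frac{t^{2n}}{n\,m_n}\le\pi B,\qquad0\le t<1. \tag{9}
$$

Given $0\le r<1$ and $L>1$, set $t=1-(1-r)/L$ and $X=D/(1-r)$. For $n\ge X$ we have $r^{2n}\le e^{-2D}\le1/(2D)$, so (6) gives $m_n\le2D\,W(r)$. Moreover,
$$
\sum_{n\ge X}\frac{t^{2n}}n\ge\log\frac1{1-t^2}-(1+\log X)\ge\log\frac L{2eD}.
$$
Substituting these two bounds in (9) gives
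$$
W\Big(1-\frac{1-r}L\Big)\log\frac L{2eD}\le2\pi DB\,W(r).
$$
Since $W\asymp\widehat\omega$, for a sufficiently large $L$ we get $\widehat\omega(r)\ge2\,\widehat\omega(1-\frac{1-r}L)$ for all $r$. Thus $\omega\in\check{\mathcal D}$, and the Theorem is proved. ∎

## 6. Two remarks

**Mixed norms.** Estimate (4) separates the angular exponent from the radial one, and all our test functions and their images have radial modulus. So for $1<p,q<\infty$ the same proof gives the Theorem for the norm
$$
\Big(\int_0^1\|f_r\|_p^q\,2r\,\nu(r)\,dr\Big)^{1/q},
$$
with $A_q(\omega,\nu)$ in place of $A_p(\omega,\nu)$. For $\nu=\omega$, boundedness of $P_\omega$ in these norms is due to Moreno and Peláez [8].

**The radial operators of [7].** The equivalences in [7, Theorem 4] also follow, for any two radial weights. We do not address the norm comparisons stated there.

The Calderón operator of [7] acts as $T$ on each radius, so by Lemma 2 it is bounded on $L^p_\nu$ when $A_p(\omega,\nu)<\infty$. The Stieltjes kernel $1/(W(r)+W(s))$ is within a factor $2$ of the kernel of $T$. The maximal function
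$$
M\varphi(r)=\sup_{0\le b<r}\frac1{W(b)}\int_b^1|\varphi|\,d\mu
$$
satisfies $M\varphi\le T|\varphi|$. Finally, the test function $\varphi$ of Section 4 satisfies $M\varphi\ge J/W(t)$ on $(t,1)$, which gives $A_p(\omega,\nu)\le\|M\|$. Hence each of the three operators is bounded on $L^p_\nu$ exactly when $A_p(\omega,\nu)<\infty$.
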